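\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\def\eps{\varepsilon}
\def\rd{\hat\delta}
\def\C{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Spanning unions of tight cycles in 3-graphs of large vertex degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an El-Zah\'ar type theorem for tight cycles. There is a constant $\ell_0$ such that if $\ell_1,\dots,\ell_r\ge \ell_0$ have sum $n$ and $\alpha n=\sum\lceil \ell_i/3\rceil$, then every $3$-graph on $n$ vertices with minimum vertex degree at least $(2\alpha-\alpha^2+o(1))\binom n2$ contains disjoint tight cycles of lengths $\ell_1,\dots,\ell_r$. The bound is asymptotically sharp for every such list of lengths. In particular, it gives the vertex degree threshold for perfect tilings by any sufficiently long tight cycle. We also show that the threshold for covering every vertex by a tight $\ell$-cycle is $1/2$ when $\ell\ge17$ and $3\nmid \ell$.
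\end{abstract}

\maketitle

\section{Introduction}
The \emph{tight cycle} $C_\ell$ is the $3$-uniform hypergraph ($3$-graph) on $\ell$ cyclically ordered vertices whose edges are the triples of consecutive vertices. A \emph{tight path} is defined in the same way from a linear order. For a $3$-graph $H$ on $n$ vertices, let $\delta(H)$ be the least number of edges containing a vertex, and put $\rd(H)=2\delta(H)/n^2$. The analogue of Dirac's theorem for this notion of degree is due to Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi.

\begin{theorem}[\cite{RRRSS}]\label{thm:ham}
For every $\mu>0$, every sufficiently large $3$-graph $H$ with $\rd(H)\ge 5/9+\mu$ has a spanning tight cycle.
\end{theorem}

We ask for several cycles of prescribed lengths in place of one.

\begin{problem}\label{prob}
Let $F$ be a vertex-disjoint union of tight cycles with $n$ vertices in total. Which minimum degree forces a $3$-graph on $n$ vertices to contain $F$?
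\end{problem}

For graphs, El-Zah\'ar \cite{ElZ} conjectured that minimum degree $\sum\lceil \ell_i/2\rceil$ forces cycles of lengths $\ell_1,\dots,\ell_r$, and Abbasi \cite{Abb} proved this for large $n$. When all lengths are equal, Problem~\ref{prob} asks for a \emph{perfect $C_\ell$-tiling}. Han, Lo and Sanhueza-Matamala \cite{HLS} studied such tilings under the stronger assumption of large minimum codegree. Codegree thresholds are also known for a few other non-tripartite tiles, such as the tetrahedron \cite{KM} and the generalised triangle \cite{BKMM}. The vertex degree tiling thresholds that we know from the literature concern tripartite tiles. Han, Zang and Zhao \cite{HZZ} found them for all complete tripartite $3$-graphs, which covers $C_\ell$ when $3\mid\ell$. Lang \cite{Lang} reduced every tiling threshold to three simpler ones, which then have to be computed for the tile at hand.

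\smallskip
If the components of $F$ have $\ell_1,\dots,\ell_r$ vertices, write
\[
\tau(F)=\sum_i\lceil \ell_i/3\rceil,\qquad \alpha(F)=\tau(F)/v(F),\qquad\text{and let}\quad \varphi(\alpha)=1-(1-\alpha)^2 .
\]
A set meeting all edges of $C_\ell$ has at least $\lceil\ell/3\rceil$ vertices. Hence the $3$-graph of all triples meeting a fixed set of $\tau(F)-1$ vertices does not contain the $F$ of Problem~\ref{prob}, and it has $\rd=\varphi(\alpha(F))-O(1/n)$. Our main result is that no example does asymptotically better, provided that $F$ has no short cycles.

\begin{theorem}\label{thm:main}
There is an absolute constant $\ell_0$ such that the following holds for every $\mu>0$ and all sufficiently large $n$. Let $F$ be a vertex-disjoint union of tight cycles of length at least $\ell_0$, with $n$ vertices in total. Then every $3$-graph $H$ on $n$ vertices with $\rd(H)\ge\varphi(\alpha(F))+\mu$ contains $F$.
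\end{theorem}

The constant $\ell_0$ does not depend on $\mu$, so the theorem determines the threshold for each fixed length.

\begin{corollary}\label{cor}
For fixed $\ell\ge\ell_0$ and $n$ divisible by $\ell$, the minimum degree that forces a perfect $C_\ell$-tiling is
\[
\left(1-\Big(\frac{\lfloor 2\ell/3\rfloor}{\ell}\Big)^2+o(1)\right)\binom n2 .
\]
\end{corollary}

Our $\ell_0$ is large, and we do not solve Problem~\ref{prob} for shorter cycles. Some restriction is needed, since the formula in Corollary~\ref{cor} is false for $\ell=4$ and $\ell=5$.

A weaker requirement than a tiling is that every vertex lies in some copy of $C_\ell$. Let $c_1(C_\ell)$ be the limiting value of $\rd$ that forces this. Falgas-Ravry, Markstr\"om and Zhao \cite{FMZ} proved that $c_1(C_4)$ is within $10^{-8}$ of $19/27$ and that $5/9\le c_1(C_5)\le2-\sqrt2$. For this problem we obtain an explicit range of lengths.

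\begin{theorem}\label{thm:cover}
For $\ell\ge17$ we have $c_1(C_\ell)\le1/2$, with equality if $3\nmid\ell$.
\end{theorem}

\medskip
The degree bound in Theorem~\ref{thm:main} comes from a weighted problem, which we solve mostly inside the link graph of one vertex. By a \emph{tile} we mean a vertex-disjoint union of tight cycles and at most one tight path, in which every component has at least $\ell_0$ vertices and the order of the path is divisible by $3$. An edge of an $n$-vertex $3$-graph is \emph{$\theta$-wide} if one of its pairs lies in at least $\theta n$ edges.

\begin{theorem}\label{thm:w}
The following holds if $\ell_0$ is large enough. Let $F$ be a tile, and let $H$ be a $3$-graph on $n\ge\ell_0$ vertices with $\rd(H)\ge\varphi(\alpha(F))$. Let $w:V(H)\to\mathbb R$ have minimum $0$ and average $1$. Then there is a homomorphism $\psi:F\to H$ with $\sum_{v\in V(F)}w(\psi(v))\le v(F)$ that maps the path of $F$, if there is one, onto a single $\frac13$-wide edge.
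\end{theorem}

The deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:w} uses known methods. These are linear programming duality as in \cite{KM}, the tiling theorem and sampling technique of Lang \cite{Lang}, and the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, with absorbers of the type used in \cite{PRRRSS}. The role of the largest components of the links goes back to \cite{CM,RRRSS}. Odd walks in a link were used to reverse pairs in \cite{KLP,RRRSS}.

Section~2 contains the proofs. Section~3 treats the lengths $4$ and $5$.

\medskip
\noindent\textbf{Notation.}
The \emph{link} $L_x$ is the graph on $V(H)$ formed by the pairs $yz$ with $xyz\in E(H)$. We write $N(x,y)=\{z:xyz\in E(H)\}$ and $d(x,y)=|N(x,y)|$. A \emph{walk} in $H$ is a sequence of vertices in which any three consecutive terms form an edge. A \emph{closed walk of length $\ell$} is a cyclic sequence of $\ell$ vertices with this property, that is, a homomorphic image of $C_\ell$. We write $(xyz)^j$ for $j$ repetitions of $xyz$. The weight of a set or a walk is the sum of the weights of its vertices, with multiplicity. By $a\ll b$ we mean that $a>0$ is sufficiently small in terms of $b$.

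\section{Proofs of Theorems~\ref{thm:w}, \ref{thm:cover} and \ref{thm:main}}

We first show that a pair of large codegree lies on closed walks of all large lengths.

\begin{proposition}\label{pro:graph}
Let $y$ be a vertex of degree $p$ in a graph $G$ with $N$ vertices and more than $N^2/4$ edges. Then $y$ lies on a closed walk of length $3$ if $p$ is the maximum degree, of length $5$ if $p\ge N/2$, and of length $7$ if $p\ge0.3N$.
\end{proposition}
\begin{proof}
In each case suppose not. If $p$ is the maximum degree, then the neighborhood of $y$ is independent, so $e(G)\le p(N-p)\le N^2/4$.

Let $Q$ consist of $y$ and the vertices at distance $2$ from $y$, and let $q=|Q|$. In the second case, $Q$ and the neighborhood of $y$ are independent. With $t=N-p-q$ we have $q+t\le p$, so $e(G)\le pq+qt+t^2/2\le p(q+t)\le N^2/4$.

In the third case, the $r$ vertices at distance $3$ from $y$ also form an independent set. With $t=N-p-q-r$ we get $e(G)\le q(p+r)+rt+t^2/2$. For fixed $p$ and $r$ this is convex in $t$, so it is largest when $t=0$ or $q=0$. Thus $e(G)\le\max\{N^2/4,(N-p)^2/2\}=N^2/4$.
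\end{proof}

\begin{proposition}\label{pro:walk}
Let $xyz$ be an edge of a $3$-graph. Suppose that $y$ lies on a closed walk of length $2g+1$ in $L_x$, and $x$ lies on a closed walk of length $2h+1$ in $L_y$. Then some walk starts with $xy$ and ends with $yx$. Moreover, for every $\ell\ge3(g+h)+2$ there is a closed walk $(xyz)^jW$ of length $\ell$. Here $W$ is empty if $3\mid\ell$, and otherwise $W$ is a closed walk of length at most $3(g+h)+4$ starting with $xy$.
\end{proposition}
\begin{proof}
Let $yp_1\cdots p_{2g}$ be the closed walk in $L_x$. Then
\[
y\,x\,p_1p_2\,x\,p_3p_4\,x\cdots p_{2g}\,x\,y\qquad\text{and}\qquad x\,y\,p_1\,x\,p_2p_3\,x\cdots x\,p_{2g}\,y\,x
\]
are walks. They lead from $yx$ to $xy$ in $3g+1$ steps, and from $xy$ to $yx$ in $3g+2$ steps. By symmetry, we can go from $xy$ to $yx$ in $3h+1$ steps, and from $yx$ to $xy$ in $3h+2$ steps. This gives closed walks of lengths $3(g+h)+2$ and $3(g+h)+4$ starting with $xy$. Copies of $xyz$ may be put in front of either.
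\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w}]
In this proof $o(1)$ refers to $\ell_0\to\infty$, and the constants in $O(\cdot)$ are absolute. Put $\alpha=\alpha(F)$, so that $1/3\le\alpha\le1/3+o(1)$. Choose $x$ with $w(x)=0$, and let $G=L_x$.

For $\theta\in\{0.31,1/3\}$, let $G_\theta$ consist of the edges of $G$ that have an end of degree at least $\theta n$ in $G$. Let $\nu n$ be the fractional matching number of $G_\theta$. Since $w(V(H))=n$, if all edges of $G_\theta$ have weight at least $\lambda$, then $\nu\lambda\le1$.

Some minimum fractional vertex cover of $G_\theta$ takes only the values $1,\frac12,0$ (see \cite{NT}). Let it take them on sets $A,M,B$ of sizes $an,mn,bn$, so that $\nu=a+m/2$. A vertex of degree at least $\theta n$ has all its edges in $G_\theta$. Hence degrees in $G$ are at most $\max\{a+m,\theta\}n$ on $M$ and at most $\max\{a,\theta\}n$ on $B$. Summing the degrees gives
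\begin{equation}\label{eq:deg}
\tfrac59\le\varphi(\alpha)\le a+m\max\{a+m,\theta\}+(1-a-m)\max\{a,\theta\}.
\end{equation}
The right side is nondecreasing in $m$, and strictly increasing once $a+m>\theta$. For $a\le1/3$ and $m=2/3-2a$ it equals
\[
f_\theta(a)=\tfrac49-a+2a^2+(\tfrac13+a)\max\{a,\theta\}.
\]
The function $f_\theta$ is convex, with $f_\theta(0)=4/9+\theta/3$ and $f_\theta(1/3)=5/9$. For $\theta=1/3$, the assumption $\nu<1/3$ would therefore make the right side of \eqref{eq:deg} smaller than $5/9$. So $\nu\ge1/3$, and
\begin{equation}\label{eq:three}
G_{1/3}\text{ has an edge of weight at most }3 .
\end{equation}
From now on $\theta=0.31$.

\medskip
\noindent\textbf{Case 1:} some edge $yz$ of $G_\theta$ has weight at most $1/\alpha-7000/\ell_0$.

Say $d(x,y)\ge0.31n$. Delete the fewer than $n/100$ vertices of weight greater than $100$. Every link still has at least $(5/18-1/100)n^2>n^2/4$ edges, and $xy$ still has codegree at least $0.3n$. So Proposition~\ref{pro:walk} applies with $g=h=3$. For a cycle $C_\ell$ of $F$ and $k=\lceil\ell/3\rceil\ge\ell_0/3$, it gives a closed walk of length $\ell$ and weight at most
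\[
k(1/\alpha-7000/\ell_0)+2200\le k/\alpha-2 .
\]
Suppose that $F$ has $r$ cycles and a path on $3t$ vertices, with $t=0$ if there is no path. Wind the path around the triple formed by $x$ and the edge in \eqref{eq:three}. The total weight is at most $\tau(F)/\alpha-2r+t(3-1/\alpha)$. This is at most $v(F)$, because $t(3-1/\alpha)\le\tau(F)(3-1/\alpha)=3\tau(F)-v(F)\le2r$.

\medskip
\noindent\textbf{Case 2:} every edge of $G_\theta$ has weight greater than $1/\alpha-7000/\ell_0$.

Now $\nu\le1/3+o(1)$. Since $f_\theta(0)<5/9$, convexity and \eqref{eq:deg} give $a=1/3+o(1)$, and then $m=o(1)$. Thus degrees in $G$ are at most $n$, $(a+m)n$ and $an$ on $A$, $M$ and $B$, respectively. Call the amount by which a degree falls short of this bound the \emph{defect} of the vertex, and let $Dn^2$ be the sum of all defects. The bounds add up to $(1-b^2-2bm)n^2$. As $b=1-\nu-m/2$, we have
\[
b^2+2bm=(1-\nu)^2+(1-\nu)m-\tfrac34m^2\ge(1-\nu)^2+m/2 .
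\]
Put $\eps=\nu-\alpha$. It follows that $D+m/2\le(1-\alpha)^2-(1-\nu)^2=\eps(2-\alpha-\nu)$, and so
\begin{equation}\label{eq:stab}
0\le\eps=o(1),\qquad D\le2\eps,\qquad m\le4\eps .
\end{equation}
In particular, at most $2\eps n^2$ pairs between $A$ and $B$ are missing from $G$.

Let $\eta=10^{-3}$, and let $A_0\subseteq A$ and $B_0\subseteq B$ consist of the vertices of defect at most $\eta n$. By \eqref{eq:stab}, only $O(\eps)n$ vertices lie outside $A_0\cup B_0$. A vertex of $A_0$ has at most $\eta n$ non-neighbors. A vertex of $B_0$ has degree greater than $\theta n$, so all its neighbors are in $A$, and it misses at most $\eta n$ vertices of $A$.

Let $yz$, with $y\in A_0$ and $z\in B_0$, be a lightest edge of $G$ between these two sets. Write its weight as $\lambda=1/\alpha-\gamma$. We claim that
\begin{equation}\label{eq:gamma}
\eps\le\gamma\le7000/\ell_0 .
\end{equation}
The upper bound is the assumption of this case. For the lower bound, take a maximum fractional matching of $G_\theta$. By complementary slackness, it uses only edges between $A$ and $B$ and edges inside $M$. Hence its mass $\beta n$ on edges that do not join $A_0$ to $B_0$ satisfies $\beta=O(\eps)$. We have $1\ge(\nu-\beta)\lambda+\beta(1/\alpha-7000/\ell_0)$. This rearranges to $(\nu-\beta)\gamma\ge\eps/\alpha-7000\beta/\ell_0\ge\eps$, which proves \eqref{eq:gamma}.

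Next we show that most weights are close to $\lambda$ or to $0$. Let $\bar w_A$ and $\bar w_B$ be the average weights on $A_0$ and $B_0$. Since $|A_0|\ge(\alpha-O(\eps))n$ and $|B_0|\ge\frac32|A_0|$,
\[
\bar w_A+\tfrac32\bar w_B\le n/|A_0|\le\lambda+O(\gamma).
\]
For a uniformly random pair $(u,v)\in A_0\times B_0$, let $X=w(u)+w(v)-\lambda$. The last inequality says that $\mathbb EX+\bar w_B/2\le O(\gamma)$. Also $X\ge-3$, and $X<0$ only if $uv\notin E(G)$, which has probability $O(\eps)$. Hence $\mathbb E\max\{X,0\}$ and $\bar w_B$ are both $O(\gamma)$. By Markov's inequality, there is an absolute constant $K$ such that all but $\eta n$ vertices of $A_0$ have weight at most $\lambda+K\gamma$, and all but $\eta n$ vertices of $B_0$ have weight at most $K\gamma$. Define
\begin{align*}
A_1&=\{u\in A_0: w(u)\le\lambda+K\gamma,\ uy,uz\in E(G)\},\\
B_1&=\{v\in B_0: w(v)\le K\gamma,\ vy\in E(G)\}.
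\end{align*}
At most $5\eta n$ vertices lie outside $A_1\cup B_1$.

It suffices to map each component of $F$ with weight at most $k/\alpha$, where $\ell$ is its order and $k=\lceil\ell/3\rceil$. If $\ell=3k$, we use $(xyz)^k$, of weight $k\lambda$. This includes the path, as $xyz$ is $\frac13$-wide. If $B_1$ contains a complete $3$-graph on five vertices, then it contains closed walks of every length $\ell\ge3$, and these have weight at most $\ell K\gamma\le k$. So assume that it does not.

Then at most $9/10$ of the triples in $B_1$ are edges. The link of a vertex of $B_1$ has at least $\frac5{18}n^2$ edges. At most $(\frac1{18}+o(1))n^2$ of them lie in $A_1$, at most $5\eta n^2$ are not contained in $A_1\cup B_1$, and on average at most $(\frac15+o(1))n^2$ lie in $B_1$. On average, more than $n^2/100$ remain. So $H$ has $\Omega(n^3)$ edges $pqr$ with $p\in A_1$ and $q,r\in B_1$. By \eqref{eq:stab}, one of them satisfies $pq,pr\in E(G)$. The sequences
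\[
(xyz)^{k-2}\,x\,p\,q\,r\,p\qquad\text{and}\qquad (xyz)^{k-3}\,x\,p\,y\,x\,q\,p\,r
\]
are closed walks of lengths $3k-1$ and $3k-2$. Indeed, each consecutive triple is either $\{p,q,r\}$ or consists of $x$ and one of the edges $yz,zp,py,pq,pr,yq,yr$ of $G$. Since $w(y)\le\lambda$, both walks have weight at most
\[
k\lambda+4K\gamma=k/\alpha-(k-4K)\gamma\le k/\alpha .\qedhere
\]
\end{proof}

Fix $\ell_0\ge20$ as in Theorem~\ref{thm:w}. Two standard facts turn walks into paths and cycles. In a $3$-graph on $N$ vertices, the \emph{relative} degree and codegree are $2e(L_x)/N^2$ and $d(x,y)/N$. Call an $s$-set $S\subseteq V(H)$ \emph{faithful} if all relative degrees and codegrees in $H[S]$ are within $s^{-1/3}$ of their values in $H$. The first fact follows from Azuma's inequality and a union bound.

\begin{fact}\label{fact:sample}
Let $s$ be sufficiently large, let $H$ have at least $s$ vertices, and let $U$ be a set of at most six of them. A uniformly random $s$-set containing $U$ is faithful with probability at least $1-1/s^2$.
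\end{fact}

The second is the counting form of Erd\H os's theorem on complete partite hypergraphs \cite{Erd,ES}, applied after the pigeonhole principle.

\begin{fact}\label{fact:box}
Given $\beta>0$ and $s,t\in\mathbb N$, there is $c>0$ such that the following holds for every $3$-graph $H$ of large order $n$. Let $U$ be a set of at most three vertices, and let $\mathcal T$ be a set of at least $\beta n^s$ sequences of $s$ distinct vertices outside $U$. Then there are at least $cn^{st}$ \emph{boxes}, that is, products $X_1\times\dots\times X_s\subseteq\mathcal T$ of $t$-sets all of whose members induce, together with $U$, the same labelled $3$-graph $R$.
\end{fact}

The sets $X_i$ of a box are disjoint. So a walk or closed walk of $R$ that has at most $t$ terms, and visits each vertex of $U$ at most once, \emph{lifts} to a tight path or cycle of $H$ by a choice of distinct representatives. A given $m$-set lies in $X_1\cup\dots\cup X_s$ for $O(n^{st-m})$ boxes. Hence, if every box yields a path on $m$ of its vertices, we obtain $\Omega(n^m)$ different paths.

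\begin{proposition}\label{pro:local}
Let $R$ be a $3$-graph on $s$ vertices with $\delta(R)>s^2/4+s$, and let $u\ne v$ be vertices.
\begin{enumerate}
\item For $\ell\ge17$ there is a closed walk of length $\ell$ that avoids $u$, and one that visits $u$ exactly once.
\item For $\ell\ge20$ there are two closed walks of length $\ell$ that differ in a single position, where one has $u$ and the other has $v$.
\end{enumerate}
If $3\mid\ell$, each of these walks can be written so that it begins and ends with a $\frac12$-wide edge.
\end{proposition}
\begin{proof}
(1) Choose $y$ with $d(u,y)>s/2$. In $R-u$, let $x$ have maximum degree in the link of $y$. This degree exceeds $s/2$, so there is $z\in N(u,y)\cap N(x,y)$. By Proposition~\ref{pro:graph}, we may apply Proposition~\ref{pro:walk} in $R-u$ with $g=2$ and $h=1$. It gives a closed walk $W_j$ starting with $xy$ of each length $j\ge11$. Take $W_\ell$ and $xyz\,uyz\,W_{\ell-6}$.

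(2) By averaging, some $y$ has $d(u,y)+d(v,y)>s$. We may assume that $d(u,y)>s/2$. Choose $z\in N(u,y)\cap N(v,y)$. Proposition~\ref{pro:walk} with $g=h=2$ gives a closed walk $W$ of length $\ell-6$ starting with $uy$. Take $uyz\,uyz\,W$ and $uyz\,vyz\,W$.
\end{proof}

\begin{construction}\label{cons}
Split $n$ vertices as evenly as possible into $A$ and $B$. The edges are the triples that have exactly two vertices in $A$ or none.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Construction~\ref{cons} has $\rd=1/2-o(1)$. Consecutive edges of a tight cycle in it have the same number of vertices in $A$. So a cycle meeting $A$ has exactly every third vertex in $B$, and its length is divisible by $3$. This proves the lower bound.

Now let $\rd(H)\ge1/2+\mu$ and $1/n\ll1/s\ll\mu$, and let $u$ be a vertex. By Facts~\ref{fact:sample} and~\ref{fact:box}, with $U=\{u\}$ and $t=\ell$, there is a box whose members form faithful $s$-sets with $u$. Lift the closed walk through $u$ given by Proposition~\ref{pro:local}(1).
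\end{proof}

We now state Lang's theorem in the form that we need. Suppose that some edges of $F$ and of $H$ are marked. Call a homomorphism $\psi:F\to H$ \emph{admissible} if it sends marked edges to marked edges. Its \emph{vector} is $(|\psi^{-1}(v)|)_{v\in V(H)}$. Say that $H$ is \emph{solvable} if the following three conditions hold for the vectors of admissible homomorphisms.
\begin{itemize}
\item The all-ones vector is a nonnegative real combination of them.
\item The all-ones vector is an integer combination of them.
\item Every vertex has coordinate $1$ in one of them.
\end{itemize}

\begin{theorem}[{Lang \cite[Section 2]{Lang}}]\label{thm:lang}
Let $s\ge v(F)$, and let $H$ have $n$ vertices, where $n$ is a sufficiently large multiple of $v(F)$. Suppose that every vertex lies in at least $(1-1/s^2)\binom{n-1}{s-1}$ sets $S$ of size $s$ for which $H[S]$ is solvable. Then $V(H)$ can be partitioned into images of injective admissible homomorphisms.
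\end{theorem}

Lang states this for every \emph{fissile} directed hypergraph. The admissible homomorphisms form one, because choosing distinct representatives in a blow-up of an admissible homomorphism preserves both edges and marks.

\begin{proposition}\label{pro:tile}
Let $F$ be a tile, let $\mu>0$, and let $n$ be a sufficiently large multiple of $v(F)$. Every $n$-vertex $3$-graph $H$ with $\rd(H)\ge\varphi(\alpha(F))+\mu$ has a perfect $F$-tiling in which the first and last edges of every path component are $(\frac13-\mu)$-wide.
\end{proposition}
\begin{proof}
Mark the two end edges of the path of $F$, if there is one, and the $(\frac13-\mu)$-wide edges of $H$. Let $s$ be a large multiple of $v(F)$. By Fact~\ref{fact:sample} and Theorem~\ref{thm:lang}, it suffices to show that $R=H[S]$ is solvable for every faithful $s$-set $S$. We have $\rd(R)\ge\varphi(\alpha(F))\ge5/9$, and all $\frac13$-wide edges of $R$ are marked.

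Proposition~\ref{pro:local}(1) gives the third condition. By part (2), the integer span of the vectors contains every difference of two unit vectors. It also contains a vector with coordinate sum $v(F)$, and $v(F)\mid s$. This gives the second condition.

If the first condition fails, Farkas' lemma gives a weighting of $S$ with negative sum in which every admissible homomorphism has nonnegative weight. The weighting is not constant, since admissible homomorphisms exist. Shift and scale it to have minimum $0$ and average $1$. Now every admissible homomorphism has weight greater than $v(F)$, contrary to Theorem~\ref{thm:w}.
\end{proof}

Proposition~\ref{pro:tile} already proves Corollary~\ref{cor}. For cycles of unbounded length we have to join the paths of a tiling together.

Let $R$ be a $3$-graph on $s$ vertices with $\rd(R)>5/9$. A graph on $s$ vertices whose components have order at most $2s/3$ has at most $5s^2/18$ edges. So every link $L_v$ has a component $\Gamma_v$ with more than $2s/3$ vertices, and $\Gamma_v$ has more than $2s^2/9$ edges. Call an edge of $R$ \emph{central} if it can be written as $vyz$ with $yz\in E(\Gamma_v)$.

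\begin{proposition}\label{pro:central}
There is $m_0=m_0(s)$ such that, for all $m\ge m_0$, any two ordered central edges of $R$ are joined by a walk with exactly $m$ terms between them.
\end{proposition}
\begin{proof}
Suppose that $\Gamma_u$ and $\Gamma_v$ miss vertex sets $P$ and $Q$ of sizes $ps$ and $qs$, where $p,q<1/3$. A pair that meets both $P$ and $Q$ is an edge of neither component, and there are at least $2pqs^2$ such ordered pairs. If $\Gamma_u$ and $\Gamma_v$ had no common edge, we would get $10/9-p^2-q^2<1-2pq$, that is, $|p-q|>1/3$. So they have a common edge. It follows that any two central edges are linked by a chain of edges in which consecutive members share a pair.

For ordered edges, write $e\sim f$ if some walk begins with $e$ and ends with $f$. This is an equivalence relation, since a step $abcd$ is undone by $bcdbcabc$. Cyclic shifts of an edge are equivalent. If $abc$ and $bcd$ are edges, then $abc\sim bcd$ and $acb\sim cbd$. Take an edge $xyz$ with $d(x,y)>s/2$. It is central, and $zxy\sim yxz$ by Propositions~\ref{pro:graph} and~\ref{pro:walk}. Thus all orderings of all central edges are equivalent. So the two given edges are joined by a walk through $xy$ with $O(s^3)$ terms. At $xy$ we can insert a closed walk of any length at least $14$.
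\end{proof}

\begin{proposition}\label{pro:abs}
Given $0<\mu<1$, there are $m,m'\in\mathbb N$ and $\zeta_0,c_0>0$, and for each $\zeta>0$ there is $c(\zeta)>0$, such that the following holds for large $n$. Let $H$ have $n$ vertices and $\rd(H)\ge5/9+\mu$. Call its $(\frac13-\frac\mu{10})$-wide edges \emph{good}.
\begin{enumerate}
\item Some family $\C$ of all but at most $\zeta n^3$ good edges has the following property. For $i\in\{0,1,2\}$, any two disjoint members of $\C$, ordered arbitrarily, are joined by at least $c(\zeta)n^{m+i}$ tight paths with $m+i$ vertices between them.
\item Let $\C$ be any family of all but at most $\zeta_0n^3$ good edges. Then every $3$-set $Z$ has at least $c_0n^{m'}$ \emph{absorbers}. These are tight paths $P$ on $m'$ vertices outside $Z$, with end edges in $\C$, such that some tight path on $V(P)\cup Z$ has the same ordered end edges.
\end{enumerate}
\end{proposition}
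\begin{proof}
Let $1/s\ll\mu$. If $S$ is a faithful $s$-set, then every good edge inside $S$ is central in $H[S]$. Indeed, if $\Gamma_v$ misses $ps$ vertices, then $p^2+(1-p)^2\ge5/9+\mu/2$, so $p\le1/3-\mu/4$. On the other hand, a good edge is $(\frac13-\frac\mu5)$-wide in $H[S]$.

(1) Let $\beta=\zeta/40$ and $c'\ll\beta,1/s$. Call a pair $(e,f)$ of disjoint ordered good edges \emph{poor} if, for some $j\in\{m_0,m_0+1,m_0+2\}$, fewer than $c'n^j$ tight paths lead from $e$ to $f$ with $j$ vertices between them. We claim that at most $\beta n^6$ pairs are poor.

If not, then $\beta n^6/3$ pairs are poor for the same $j$. Apply Fact~\ref{fact:box}, with $t=j+6$, to the sequences that begin with such a pair and form a faithful $s$-set. In each box, lift a walk given by Proposition~\ref{pro:central}. We obtain $\Omega(n^{j+6})$ paths whose ends are poor for $j$, with an implied constant independent of $c'$. But there are at most $c'n^{j+6}$ such paths. This proves the claim.

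Let $\C$ consist of the good edges none of whose orderings lies in more than $n^3/20$ poor pairs. It omits at most $\zeta n^3$ good edges. Since $\sum_yd(x,y)\ge5n^2/9$ for every $x$, there are at least $2n^3/9$ ordered good edges. So for disjoint ordered $e,f\in\C$ there are at least $n^3/10$ ordered good edges $g$, disjoint from both, such that neither $(e,g)$ nor $(g,f)$ is poor. Join $e$ to $g$ and $g$ to $f$. With $m=2m_0+3$, this gives $\Omega(n^{m+i})$ walks, and only $O(n^{m+i-1})$ of them repeat a vertex.

(2) Let $Z=\{z_1,z_2,z_3\}$ and $\zeta_0\ll1/s$. At least half of the $s$-sets $S\supseteq Z$ are faithful and such that all good edges of $R=H[S\setminus Z]$ lie in $\C$. For such a set $S$, take a $\frac12$-wide edge $u_1u_2u_3$ of $R$. It is central in $R$ and belongs to $\C$. The link of $z_i$ has more than $\frac5{18}(s-3)^2$ edges inside $S\setminus Z$, so it shares an edge $a_ib_i$ with the component $\Gamma_{u_i}$ in $R$. Use Proposition~\ref{pro:central} to join the five walks
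\[
u_1u_2u_3u_1u_2u_3,\qquad a_ib_iu_ia_ib_i\quad(i=1,2,3),\qquad u_1u_2u_3
\]
into one walk with a fixed number $m'$ of terms.

Apply Fact~\ref{fact:box} with $U=Z$ and $t=m'$, and lift this walk in each box. The resulting path is an absorber. To see this, replace the middle vertex of the lift of $a_ib_iu_ia_ib_i$ by $z_i$, and insert the three displaced vertices, in order, after the third vertex of the path.
\end{proof}

In the last two proofs we use the following estimates without comment. Deleting $\beta n$ vertices from $H$ lowers $\rd$ by at most $2\beta$. Also $0\le\varphi'\le2$ and
\[
\alpha(F)-\frac13=\frac{3\tau(F)-v(F)}{3v(F)} .
\]
The numerator does not grow when cycles are removed from $F$ or a path of order divisible by $3$ is added. If such changes leave at least $(1-\beta)v(F)$ vertices, where $\beta\le1/2$, then $\alpha$ grows by at most $\beta$.

\begin{proposition}\label{pro:one}
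Given $\mu>0$ and $L$, Theorem~\ref{thm:main} holds for $n\ge n_0(\mu,L)$ if at most one cycle of $F$ is longer than $L$.
\end{proposition}
\begin{proof}
We may assume that $\mu<1$ and that $L$ is large in terms of $\mu$. Let $\eps=\mu/100$ and
\[
1/n\ll\xi\ll\zeta_2\ll\sigma\ll\rho\ll\zeta_1\ll\mu,1/L .
\]
Put $T=\lfloor\xi n\rfloor$. For $\ell\le L$, let $F$ have $r_\ell$ cycles of length $\ell$, and let $F_0$ have $\lfloor r_\ell/T\rfloor$ of them. The cycles of length at most $L$ form $T$ copies of $F_0$ and some \emph{spare} cycles with at most $L^2T$ vertices in total. The tiles used below have at most $2/\xi$ vertices, so they come from a finite list.

\medskip
\noindent\textbf{Case 1:} no cycle is longer than $\eps n$.

If there is a cycle longer than $L$, embed it in a faithful set of the right size by Theorem~\ref{thm:ham}. Embed the spare cycles one at a time by Theorem~\ref{thm:cover}. This uses at most $2\eps n$ vertices, and Proposition~\ref{pro:tile} gives a perfect $F_0$-tiling of the rest.

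\medskip
\noindent\textbf{Case 2:} one cycle is longer than $\eps n$.

Let $\C_1$ and $\C_2$ be given by Proposition~\ref{pro:abs}(1) for $\zeta_1$ and $\zeta_2$. Form a set $Q$ by taking each vertex with probability $\sigma$. By Azuma's inequality, we may fix $Q$ so that $|Q|\le2\sigma n$ and, for $i\in\{0,1,2\}$, any two disjoint ordered members of $\C_2$ are joined by at least $\frac12c(\zeta_2)(\sigma n)^{m+i}$ tight paths whose $m+i$ inner vertices lie in $Q$.

Apply Proposition~\ref{pro:abs}(2) to $\C_1\cap\C_2$. Every $3$-set has at least $c_0n^{m'}/2$ absorbers that avoid $Q$. Select each $m'$-tuple outside $Q$ with probability $\rho n^{1-m'}$. By the inequalities of Chernoff and Markov, we may assume that at most $2\rho n$ tuples are selected, at most $2m'^2\rho^2n$ pairs of them intersect, and each $3$-set has at least $c_0\rho n/4$ selected absorbers. Discard the non-absorbers and one tuple of each intersecting pair. As $\rho\ll c(\zeta_1)$, we can greedily join the remaining absorbers into a tight path $P_0$ on $O(\rho n)$ vertices outside $Q$. Its end edges lie in $\C_2$, and it contains at least $\sigma n$ disjoint absorbers for every $3$-set.

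Embed the spare cycles outside $Q\cup V(P_0)$. Delete from $H$ these cycles, $Q$, $V(P_0)$, and the at most $3\sqrt{\zeta_2}\,n$ vertices that lie in more than $\sqrt{\zeta_2}\,n^2$ good edges outside $\C_2$. Then delete all good edges outside $\C_2$. Let $n'\ge(1-\eps/2)n$ be the number of remaining vertices, and let $t$ be the largest integer with $T(v(F_0)+3t)\le n'$. Since $Tv(F_0)\le(1-\eps)n$, we have $3t\ge\ell_0$. Let $F_1$ be the tile formed by $F_0$ and a tight path on $3t$ vertices. Delete fewer than $3T$ further vertices, leaving exactly $Tv(F_1)$.

Proposition~\ref{pro:tile}, with $\mu/100$ in place of $\mu$, tiles what is left by $T$ copies of $F_1$. The end edges of the $T$ paths are good in $H$ and were not deleted, so they lie in $\C_2$. Join these paths and $P_0$ into one tight cycle through $Q$. This can be done greedily, as $\xi\ll\zeta_2,\sigma$. Choose the length of the last connection so that the number of uncovered vertices is divisible by $3$. There are at most $3\sigma n$ of them. Split them into triples, and insert each triple using its own absorber. The cycle now contains every vertex outside the short cycles, so it has the required length.
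\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=\mu/100$. We first show that there is $N=N(\eps)$ such that the vertex set of any $3$-graph can be split into parts of any prescribed sizes at least $N$, with $\rd$ dropping by at most $\eps$ in each part.

Divide the list of sizes into two lists, each of which is a single number or has at most $2/3$ of the total. To do so, split off a number larger than $1/3$ of the total if there is one, and otherwise collect numbers until their sum reaches $1/3$ of the total. By Fact~\ref{fact:sample}, the vertex set can be split accordingly into two faithful sets. Repeat inside each set. On the way to any final part, the sizes $s$ shrink by a factor of at least $3/2$ at every step but the last. So the losses $s^{-1/3}$ add up to $O(N^{-1/3})\le\eps$.

Let $L_1=\ell_0$, and choose $L_{i+1}$ much larger than $L_i^2/\eps$, $N$ and $n_0(\mu/4,L_i)$. For some $i\le\lceil1/\eps\rceil$, the cycles of $F$ with lengths in $(L_i,L_{i+1}]$ have at most $\eps n$ vertices in total. Embed them one at a time by Theorem~\ref{thm:cover}. The remaining parts $F'$ of $F$ and $H'$ of $H$ satisfy $\rd(H')\ge\varphi(\alpha(F'))+\mu/2$. If no cycle of $F'$ is longer than $L_i$, Proposition~\ref{pro:one} completes the proof.

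Otherwise, let the cycles longer than $L_{i+1}$ have lengths proportional to $p_1,\dots,p_q$, where $\sum p_j=1$. For each $\ell\le L_i$, share out the $r_\ell$ cycles of length $\ell$ so that the $j$th long cycle receives $\lfloor p_jr_\ell\rfloor$ or $\lceil p_jr_\ell\rceil$ of them. This splits $F'$ into $F_1,\dots,F_q$, where
\[
v(F_j)>L_{i+1},\qquad |v(F_j)-p_jv(F')|\le L_i^2,\qquad \tau(F_j)\le p_j\tau(F')+L_i^2+1 .
\]
Hence $\alpha(F_j)\le\alpha(F')+\eps$. Split $H'$ as above into parts $H_j$ of order $v(F_j)$. Then $\rd(H_j)\ge\varphi(\alpha(F_j))+\mu/4$, and $H_j$ contains $F_j$ by Proposition~\ref{pro:one}.
\end{proof}

\section{Concluding remarks}
For $\ell=4$ and $\ell=5$, the formula of Corollary~\ref{cor} gives $3/4$ and $16/25$. Both values are too small. Note that $C_4$ is the tetrahedron.

\begin{proposition}
The relative minimum degree threshold for perfect $C_5$-tilings is at least $29/45$, and the one for perfect $C_4$-tilings is strictly greater than $3/4$.
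\end{proposition}
\begin{proof}
For $C_5$, take a set $D$ of $n/5-1$ vertices, and split the others into $A$ and $B$ in ratio about $2:1$. The edges are the triples meeting $D$ and the triples with two vertices in $A$ and one in $B$. Every $C_5$ meets $D$, so there is no perfect tiling, and $\rd=1-\frac{16}{25}\cdot\frac59-o(1)=\frac{29}{45}-o(1)$.

For $C_4$, take a set $B$ of $n/2-1$ vertices. Split the remaining set $A$ into parts $X,Y,Z$ of size $N+O(1)$, where $N=n/6$, and order $Z$ linearly. For a small constant $p>0$, let $J$ be a random graph that contains each pair between $X$ and $Y$ with probability $p$, and each pair between $Y$ and $Z$ with probability $4p$. The edges of $H$ are the following triples.
\begin{itemize}
\item Those with at least two vertices in $B$.
\item Those formed by a vertex of $B$ and a pair in $A$ that is not in $J$.
\item Those of the form $e\cup\{v\}\subseteq A$, where $e$ is the only edge of $J$ in the triple, and either $e$ meets $X$ and $v\notin Y$, or $e$ contains $z\in Z$ and $v$ is not a later vertex of $Z$.
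\end{itemize}
No tetrahedron has exactly one vertex in $B$, since every edge inside $A$ contains a pair of $J$. A tetrahedron inside $A$ would consist of two disjoint edges $e,f$ of $J$. If one of them, say $e$, meets $X$, then $e$ and the end of $f$ in $Y$ do not form an edge. Otherwise, say that $f$ has the later end in $Z$, and then $e$ and this end do not form an edge. So every tetrahedron has at least two vertices in $B$, and there is no perfect tiling.

Compare the degrees in $A$ with the value $(\frac34+o(1))\binom n2$ that they have in the $3$-graph of all triples meeting $B$. We count in units of $pN^2$; with high probability the errors are $O(p)+o(1)$ units. A vertex of $X$ loses $3$ and gains $2+5$. A vertex of $Y$ loses $15$ and gains $2+10+4$. The vertex in position $tN$ of $Z$ loses $12$ and gains $(8+4t)+1+4(1-t)$. So each vertex of $A$ gains at least half a unit when $p$ is small. The vertices of $B$ have degree $(1-O(p))\binom n2$.
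\end{proof}

We do not know whether Corollary~\ref{cor} holds for all $\ell\ge6$. Our proof pays a bounded price to correct the length of a walk modulo $3$ and recovers it over many repetitions of one light edge, so short cycles need a different argument. Among the lengths $\ell\ge5$ not divisible by $3$, Theorem~\ref{thm:cover} leaves the value of $c_1(C_\ell)$ open for $\ell\in\{5,7,8,10,11,13,14\}$.

\end{document}
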